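\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\LIS}{LIS}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\F{\mathcal F}
\def\D{\mathcal D}
\def\eps{\varepsilon}

\title{Longest increasing subsequences in fractional Brownian motion: limit laws on both sides of $H=1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the asymptotic length of the longest increasing subsequence of a fractional Brownian motion observed at $n$ equally spaced times, for every Hurst index $H\ne1/2$.

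First, for $H<1/2$, we prove that this length is of order $\sqrt n$, although the path is monotone on sets of dimension $1-H$. After rescaling, it converges to a non-constant random variable, defined by a variational problem on the graph of the path. The same limit law holds for a class of Gaussian walks with stationary increments.

Second, for $H>1/2$, we prove that the length divided by $n^H$ converges to a deterministic multiple of the largest rise of the path. Here self-similarity is used twice: it yields a contracting inequality for covering numbers, and it forces the best upper and lower constants to coincide.
\end{abstract}

\section{Introduction}

We study Ulam's problem for fractional Brownian motion. Negatively and positively correlated increments lead to different answers and different proofs, so we introduce the two cases one after the other.

\subsection{Increasing subsequences when $H<1/2$}

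For a finite real sequence $x$, let $\LIS(x)$ be the maximal length of an increasing subsequence of $x$. If $x$ consists of $n$ i.i.d.\ continuous variables, then $\LIS(x)/\sqrt n$ tends to $2$ in probability \cite{LS,VK}; see \cite{Romik} for the theory that grew out of this result.

The case where $x$ is a random walk is more recent. Angel, Balka and Peres \cite{ABP} proved that $\LIS(x)=n^{1/2+o(1)}$ for centered steps of finite variance. Pemantle and Peres \cite{PP} showed that very heavy tails give a larger exponent. Numerical studies include \cite{MSH,MF}. In all these works the steps are independent. The basic model with dependent steps is the following.

\begin{definition}
The \emph{fractional Brownian motion} of Hurst index $H\in(0,1)$ is the continuous centered Gaussian process $B$ with $B(0)=0$ and $\Var(B(t)-B(s))=|t-s|^{2H}$. We set
\[ L_n=\LIS\big(B(1/n),B(2/n),\dots,B(1)\big). \]
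By self-similarity, $L_n$ has the law of $\LIS(B(1),\dots,B(n))$.
\end{definition}

The closest earlier result is in continuous time. Angel, Balka, M\'ath\'e and Peres \cite{ABMP} proved that the largest upper Minkowski dimension of a set on which $B$ is monotone is $\max(H,1-H)$. The record times and the zero set have dimensions $H$ and $1-H$, respectively. Their counting argument also gives $L_n\le n^{\max(H,1-H)+o(1)}$. In the other direction, the Erd\H os--Szekeres lemma and symmetry give $L_n\ge\sqrt n$ with probability at least $1/2$.

Finding the asymptotics of $L_n$ is the common extension of the problems treated in \cite{ABP} and \cite{ABMP}. We have not seen this question posed explicitly. To our knowledge the order of $L_n$ was not known for any $H\neq 1/2$, and for $H<1/2$ neither was the exponent.

To state our first result we need some terminology. A \emph{strip of order $j$} is an interval $J_q=[q2^{-j},(q+1)2^{-j})$ with $q\in\mathbb Z$. A \emph{staircase of order $j$} is a family of boxes $(t_{q-1},t_q]\times J_q$, where $(t_q)_{q\in\mathbb Z}$ is a nondecreasing sequence in $[0,1]$. For a finite measure $\mu$ on $[0,1]\times\mathbb R$ with bounded support, let
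\[ \Lambda_j(\mu)=\sup\sum_{q}\sqrt{\mu\big((t_{q-1},t_q]\times J_q\big)}, \]
where the supremum is over staircases of order $j$. Finally, let $\nu$ be the image of Lebesgue measure on $[0,1]$ under $t\mapsto(t,B(t))$.

\begin{theorem}\label{thm:small}
Let $H<1/2$. Almost surely, $\Lambda_j(\nu)$ converges as $j\to\infty$ to a limit $\Lambda\in(0,\infty)$, and
\[ \frac{L_n}{\sqrt n}\longrightarrow 2\Lambda\qquad\text{in probability.} \]
The law of $\Lambda$ has unbounded support. In particular, $\Lambda$ is not constant.
\end{theorem}

\begin{remark}
The exponent is thus $1/2$ for all $H<1/2$, and not the dimension $1-H$. The reason is that the sample points close to a level set come in essentially random order. A thin box of mass $m$ holds about $nm$ points, but contributes only about $2\sqrt{nm}$ to an increasing subsequence. The definition of $\Lambda$ is modeled on the formula of Deuschel and Zeitouni \cite{DZ} for i.i.d.\ points with a regular density. In our case the points are dependent and $\nu$ is singular.
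\end{remark}

\subsection{Increasing subsequences when $H>1/2$}

For $H>1/2$, the bound above and the record times together identify the exponent $H$. We remove the subpolynomial error and find the limit. Let
\[ R=\max_{0\le s\le t\le1}\big(B(t)-B(s)\big) \]
be the largest rise of $B$ on $[0,1]$.

\begin{theorem}\label{thm:large}
Let $H>1/2$. There is a constant $c_H\in(0,\infty)$ such that
\[ \frac{L_n}{n^H}\longrightarrow c_H\,R \]
in probability and in $L^p$ for every $p<\infty$.
\end{theorem}

The proof also gives a result in continuous time.

\begin{theorem}\label{thm:content}
Let $H>1/2$. There are constants $C$ and $\gamma<H$ with the following property. Almost surely, for all large $m$, every set $A\subset(0,1]$ on which $B$ is nondecreasing meets at most
\[ C\big(2^{mH}\diam B(A)+m2^{m\gamma}\big) \]
dyadic intervals of length $2^{-m}$.
\end{theorem}

Such sets therefore have finite upper Minkowski content in dimension $H$. The bound in \cite{ABMP}, which applies more generally to sets on which $B$ has bounded variation, is $2^{mH+O(\sqrt{m\log m})}$.

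\begin{remark}
We prove nothing new for $H=1/2$, where the error terms in both of our arguments stop decaying. We also have no closed formula for $c_H$ or for the law of $\Lambda$.
\end{remark}

\subsection{Proof methods and universality}

For Theorem~\ref{thm:small}, we show that $B$ shares its time almost equally between the two halves of a thin strip, simultaneously in all time intervals. It follows that halving the strips barely changes $\Lambda_j$. In very thin strips the heights of the sample points are nearly independent and uniform, and the classical constant $2$ appears.

These estimates survive the addition of any independent sequence to $B$. This gives the following extension.

\begin{theorem}\label{thm:universal}
Let $H<1/2$. Let $(S_i)$ be the partial sums of a centered stationary Gaussian sequence with spectral density $\varphi$. Assume that $|\lambda|^{2H-1}\varphi(\lambda)$ extends to a continuous positive function on $[-\pi,\pi]$. Then $\LIS(S_1,\dots,S_n)/\sqrt n$ converges in distribution to $2\Lambda$.
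\end{theorem}

This covers, for instance, fractionally differenced noise, for which $\varphi(\lambda)$ is proportional to $|\sin(\lambda/2)|^{1-2H}$.

For $H>1/2$, we start from the idea in \cite{ABP,ABMP} of bounding the covering number of an increasing set at one scale in terms of the next. In those papers each step loses an unbounded factor. We avoid this loss by averaging along the set, with a union bound of the kind used for greedy lattice animals \cite{CGGK}. The recursion then becomes a contraction.

To obtain convergence, we compare the best upper and lower constants for the ratio of length to rise. If they differed, a favorable pattern could be inserted at a positive fraction of the record levels, which would improve the lower constant. This way of comparing optimal constants is borrowed from the work of Gwynne and Miller on the Liouville quantum gravity metric \cite{GM}.

\subsection{Organization of the paper}

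Section~\ref{sec:prelim} gathers the tools that we need. After it, the two regimes do not depend on each other.
\begin{itemize}
\item Section~\ref{sec:small} proves Theorems~\ref{thm:small} and~\ref{thm:universal}.
\item Section~\ref{sec:cover} establishes the covering estimate and Theorem~\ref{thm:content}. Section~\ref{sec:constant} deduces Theorem~\ref{thm:large} from it.
\end{itemize}
The letters $C$ and $c$ denote positive constants that may change from line to line. They depend only on $H$, and on the parameter $\sigma$ in Section~\ref{sec:small}. Numbered constants are fixed.

\section{Preliminaries: fractional Brownian motion and uniform permutations}\label{sec:prelim}

\subsection{Conditioning on the past}

Put $\alpha=H-1/2$. We use the representation of Mandelbrot and Van Ness \cite{MVN}:
\[ B(t)=\kappa\int_{\mathbb R}\big[(t-u)_+^\alpha-(-u)_+^\alpha\big]\,dW(u). \]
Here $W$ is a two-sided Brownian motion, $\kappa>0$ is a constant, and $y_+^\theta$ means $y^\theta$ if $y>0$ and $0$ otherwise. Let $\F_r$ be generated by the increments of $W$ before time $r$. For $r,x\ge0$,
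\begin{equation}\label{eq:split}
B(r+x)-B(r)=\kappa\int_r^{r+x}(r+x-u)^\alpha\,dW(u)+D_r(x),
\end{equation}
where $D_r$ is $\F_r$-measurable. The first term is independent of $\F_r$ and is distributed as the process $B^\circ(x)=\kappa\int_0^x(x-u)^\alpha dW(u)$.

In particular, given $\F_r$, the variable $B(r+x)$ is Gaussian with standard deviation a constant times $x^H$. This is a form of local nondeterminism \cite{Berman}. We combine it with Khas'minskii's moment argument \cite{Kha}.

\begin{lemma}\label{lem:visits}
Let $r\ge0$ and $\delta,w>0$. Let $J_1,\dots,J_K$ be $\F_r$-measurable intervals of length at most $w$, and let $N$ be the number of $i\le K$ with $B(r+i\delta)\in J_i$. Then
\[ \E[e^{N/\Theta}\mid\F_r]\le2,\qquad\text{where }\Theta=C\max(1,w\delta^{-H}K^{1-H}). \]
\end{lemma}

\begin{proof}
For $0\le i<i'$, we have $\P(B(r+i'\delta)\in J_{i'}\mid\F_{r+i\delta})\le Cw\delta^{-H}(i'-i)^{-H}$. Choose the constant in $\Theta$ so that $\Theta\ge3$ and the sum of these bounds over $i'\le K$ is at most $\Theta/3$. Successive conditioning gives $\E[\binom Np\mid\F_r]\le(\Theta/3)^p$ for all $p$. With $\theta=3/(2\Theta)\le1/2$, we get $\E[(1+\theta)^N\mid\F_r]\le2$. Finally, $\log(1+\theta)\ge2\theta/3=1/\Theta$.
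\end{proof}

\begin{lemma}\label{lem:shift}
Let $g\in C^2([0,2])$ satisfy $g(0)=g'(0)=0$. Then $B$ and $B+g$ have equivalent laws on $[0,2]$. Moreover, for every Borel set $E\subset C([0,2])$,
\[ \P(B^\circ\in E)^2\le\P(B^\circ\in E+g)\,e^{C\|g''\|_\infty^2}. \]
\end{lemma}

\begin{proof}
Let $\phi(u)=\int_0^u(u-v)^{-\alpha}g''(v)\,dv$. By the beta integral, $\int_0^x(x-u)^\alpha\phi(u)\,du$ is a positive constant times $g(x)$. So adding $g$ to $B$ or to $B^\circ$ amounts to adding to $W$, on $[0,2]$, a drift of $L^2$ norm at most $C\|g''\|_\infty$. The claims follow from the Cameron--Martin theorem and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Uniform permutations}

Let $\ell_N$ be the length of the longest increasing subsequence of $N$ i.i.d.\ uniform variables. Its median $M$ satisfies $M\sim2\sqrt N$ \cite{LS,VK}. Talagrand \cite[Section 7.1]{Tal} proved that $\P(|\ell_N-M|\ge u)\le4\exp(-u^2/(4(M+u)))$. Hence, for each $\delta>0$,
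\begin{equation}\label{eq:ulam}
\P\big(|\ell_N-2\sqrt N|>\delta\sqrt N\big)\le C_\delta\,e^{-c_\delta\sqrt N}.
\end{equation}

\section{Proof of the limit theorems for $H<1/2$ through refinement of strips}\label{sec:small}

Throughout this section $H<1/2$. We first compare staircases of consecutive orders (Proposition~\ref{prop:refine}). We then relate very fine staircases to increasing subsequences (Proposition~\ref{prop:fine}). The two results are combined in Section~\ref{ssec:completing}.

Fix $\sigma>0$ and consider
\[ x_i=\sigma B(i/n)+f_i\quad(1\le i\le n),\qquad \nu_n=\frac1n\sum_{i=1}^n\delta_{(i/n,x_i)}, \]
where the $f_i$ are arbitrary real numbers. All estimates will be uniform in $(f_i)$. Write $\|x\|=\max_i|x_i|$ and set
\[ b=1-2H,\qquad a=\frac{2H+1}4\in(H,\tfrac12),\qquad j_n=\lfloor a\log_2n\rfloor . \]
Since $1/a\ge2+b$, we have
\begin{equation}\label{eq:hn}
1/n\le h^{2+b}\qquad\text{whenever }h=2^{-j}\text{ and }0\le j\le j_n.
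\end{equation}

\subsection{The two halves of a strip}

\begin{lemma}\label{lem:balance}
There is a constant $j_0$ such that the following holds for $j_0\le j\le j_n$. Put $h=2^{-j}$ and $\eta=h^{b/4}$. Let $J$ be a strip of order $j$, with lower half $J^-$ and upper half $J^+$. With probability at least $1-\exp(-h^{-b/5})$, all intervals $I\subset(0,1]$ satisfy
\begin{equation}\label{eq:balance}
\big|\nu_n(I\times J^+)-\nu_n(I\times J^-)\big|\le\eta\,\big(\nu_n(I\times J)+h^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Cut $(0,1]$ into blocks $I_k=((k-1)h^2,kh^2]$. Fix a sign and set
\[ m_k=\nu_n(I_k\times J),\qquad d_k=\pm\big(\nu_n(I_k\times J^+)-\nu_n(I_k\times J^-)\big). \]
Write $\P_k$ and $\E_k$ for conditioning on $\F_{\max(k-2,0)h^2}$.

\emph{No block is heavy.} A block contains at most $2nh^2$ sampling times. Apply Lemma~\ref{lem:visits} from the multiple of $1/n$ that precedes the first of them. By \eqref{eq:hn}, it applies to $nm_k$ with $\Theta=Cnh^{2+b}$. With $\mu=h^{2+3b/4}$, we get
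\begin{equation}\label{eq:heavy}
\P_k(m_k>\mu)\le2\exp(-ch^{-b/4}).
\end{equation}

\emph{The conditional mean of $d_k$ is small.} Let $k\ge2$ and $i/n\in I_k$. Under $\P_k$, the variable $x_i$ is Gaussian with standard deviation $s\ge ch^{2H}$, so that $h/s\le Ch^b$. If its mean is within $sh^{-b/2}$ of $J$, then its density varies on $J$ by a factor at most $1+Ch^{b/2}$. Otherwise $\P_k(x_i\in J)\le\exp(-h^{-b}/2)$. Therefore
\[ \E_k[d_k]\le Ch^{b/2}\,\E_k[m_k]+\exp(-h^{-b}/2). \]

\emph{An exponential bound.} Let $y_k=(d_k-\eta m_k)\mathbf 1_{m_k\le\mu}$. For $k\ge2$ and large $j$, the two previous estimates give
\[ \E_k[y_k]\le-\frac\eta2\,\E_k[m_k]+C\exp(-ch^{-b/4}),\qquad \E_k[y_k^2]\le4\mu\,\E_k[m_k]. \]
Take $\theta=\eta/(8\mu)$, so that $|\theta y_k|\le1$ and $4\theta^2\mu=\theta\eta/2$. From $e^y\le1+y+y^2$ on $[-1,1]$, we obtain $\E_k[e^{\theta y_k}]\le1+h^2$ for large $j$.

Now sum $y_k$ over the indices $k\ge 2$ of one parity in a given range. There are at most $h^{-2}$ terms, so successive conditioning gives $\E[e^{\theta\sum y_k}]\le e$. Hence
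\[ \P\Big(\sum y_k>\eta h^2/4\Big)\le e\cdot\exp(-h^{-b/4}/32). \]
Take a union bound over ranges, parities and signs, and over $k$ in \eqref{eq:heavy}. For large $j$, the total probability is at most $\exp(-h^{-b/5})$.

Any interval $I$ consists of consecutive blocks of index at least $2$, together with parts of at most two other blocks. Outside the exceptional event, the left side of \eqref{eq:balance} is thus at most $\eta\,\nu_n(I\times J)+\eta h^2/2+2\mu$. Since $\mu=\eta h^2\cdot h^{b/2}$, this proves the lemma.
\end{proof}

\begin{proposition}\label{prop:refine}
If $j_0$ is large enough, then for $j_0\le j\le j_n$,
\[ \P\left(\|x\|\le j\ \text{ and }\ \left|\log\frac{1+\Lambda_{j+1}(\nu_n)}{1+\Lambda_j(\nu_n)}\right|>2^{-bj/10}\right)\le2^{-j}. \]
\end{proposition}

\begin{proof}
At most $3j/h$ strips of order $j$ meet $[-j,j]$. With probability at least $1-2^{-j}$, they all satisfy \eqref{eq:balance}. Assume this, and assume $\|x\|\le j$.

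Fix one of these strips $J$. Let $I$ be an interval, cut into an initial part $I^-$ and a final part $I^+$. Set
\[ m=\nu_n(I\times J),\qquad u=\nu_n(I^-\times J^-),\qquad v=\nu_n(I^+\times J^+). \]
Applying \eqref{eq:balance} to $I^-$ and $I^+$ gives $2(u+v)\le(1+\eta)m+2\eta h^2$. So, for every cut,
\[ \sqrt u+\sqrt v\le\sqrt{2(u+v)}\le(1+\eta)\sqrt m+2h\sqrt\eta . \]
On the other hand, there is a cut for which $\nu_n(I^\pm\times J)\ge m/2-1/n$. We have $1/n\le\eta h^2$ by \eqref{eq:hn}. For this cut, \eqref{eq:balance} gives $4\min(u,v)\ge(1-\eta)m-4\eta h^2$, and therefore
\[ \sqrt u+\sqrt v\ge(1-\eta)\sqrt m-2h\sqrt\eta . \]
Staircases of order $j+1$ are exactly the staircases of order $j$ with a cut in each box. Summing over strips gives
\[ |\Lambda_{j+1}(\nu_n)-\Lambda_j(\nu_n)|\le\eta\,\Lambda_j(\nu_n)+6j\sqrt\eta . \]
Since $\sqrt\eta=2^{-bj/8}$, the result follows for large $j$.
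\end{proof}

\subsection{Increasing subsequences in very thin strips}

\begin{proposition}\label{prop:fine}
For every $\eps>0$, as $n\to\infty$,
\[ \P\left(\|x\|\le\log n\ \text{ and }\ \left|\frac{\LIS(x)}{\sqrt n}-2\Lambda_{j_n}(\nu_n)\right|>\eps\big(1+\Lambda_{j_n}(\nu_n)\big)\right)\longrightarrow0. \]
\end{proposition}

\begin{proof}
We first extract independent noise from $x$. For real numbers $z_1,\dots,z_n$, the spectral representation of $B$ gives
\[ \Var\Big(\sum_k z_kB(k)\Big)=c\int_{\mathbb R}\Big|\sum_kz_k(e^{\mathrm ik\lambda}-1)\Big|^2\frac{d\lambda}{|\lambda|^{1+2H}}\ge c\sum_kz_k^2 . \]
The inequality follows by restricting to $[-\pi,\pi]$ and using Parseval's identity. So the covariance matrix of $x$ dominates $s^2$ times the identity, with $s=cn^{-H}$. We may therefore write $x_i=y_i+s\xi_i$, where the $\xi_i$ are i.i.d.\ standard Gaussian variables independent of the vector $y$.

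Condition on $y$ and on the strip of order $j_n$ that contains each $x_i$. The $x_i$ remain independent. With probability tending to $1$, every $y_i$ is within $s\log n$ of the strip of $x_i$. The strips have height $h\le2n^{-a}$, and $(h/s)\log n\to0$ because $a>H$. Hence, for any fixed small $\delta>0$ and large $n$, the conditional density of each $x_i$ lies between $1-\delta$ and $1+\delta$ times the uniform density on its strip.

Consider a box $I\times J$, with $J$ of order $j_n$, that contains $N\ge(\log n)^4$ points. We compare its points with uniform ones in two ways.
\begin{itemize}
\item Each height can be generated by first tossing a coin, and choosing it uniformly with probability $1-\delta$. Except with probability $e^{-c_\delta N}$, at least $(1-2\delta)N$ heights are chosen uniformly.
\item The heights can be generated in order by rejection sampling from one i.i.d.\ uniform sequence. Each proposal is accepted with probability $1/(1+\delta)$. Except with probability $e^{-c_\delta N}$, the heights form a subsequence of the first $(1+2\delta)N$ proposals.
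\end{itemize}
By \eqref{eq:ulam}, the longest increasing subsequence in the box is within $C\delta\sqrt N$ of $2\sqrt N$, except with probability $C_\delta e^{-c_\delta(\log n)^2}$.

The set of indices in a box is determined by its first and last element, so there are at most $n^2$ such sets. With probability tending to $1$, every box therefore satisfies
\[ \big|\LIS(I\times J)-2\sqrt N\big|\le C\delta\sqrt N+(\log n)^4,\qquad N=n\,\nu_n(I\times J), \]
the case $N<(\log n)^4$ being trivial.

An increasing subsequence visits the strips in order. So $\LIS(x)$ is the maximum, over staircases of order $j_n$, of the sum of $\LIS(I\times J)$ over the boxes. If $\|x\|\le\log n$, at most $3n^a\log n$ strips are occupied. Since $n^a(\log n)^5=o(\sqrt n)$ and $\delta$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Completing the proofs for $H<1/2$}\label{ssec:completing}

We need one continuity property. Suppose that $\max_i|x_i-B(i/n)|\to0$. Almost surely, $B$ spends zero time at each dyadic level. By dominated convergence, $\nu_n((0,t]\times J)\to\nu((0,t]\times J)$ for every strip $J$ and every $t$. These functions of $t$ are monotone and the limit is continuous, so the convergence is uniform in $t$. Only finitely many strips of a given order are involved. Hence
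\begin{equation}\label{eq:fixedj}
\Lambda_j(\nu_n)\longrightarrow\Lambda_j(\nu)\qquad\text{for each fixed }j.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Take $\sigma=1$ and $f=0$. Let $n\to\infty$ in Proposition~\ref{prop:refine}. By \eqref{eq:fixedj} and Fatou's lemma, the same estimate holds for $\nu$, with $\max_{[0,1]}|B|$ in place of $\|x\|$. By the Borel--Cantelli lemma, $\log(1+\Lambda_j(\nu))$ is almost surely a Cauchy sequence. This defines $\Lambda<\infty$.

Summing Proposition~\ref{prop:refine} over the orders from $j$ to $j_n-1$ gives, for $j_0\le j\le j_n$,
\begin{equation}\label{eq:telescope}
\P\left(\left|\log\frac{1+\Lambda_{j_n}(\nu_n)}{1+\Lambda_j(\nu_n)}\right|>C2^{-bj/10}\right)\le\P(\|x\|>j)+2^{1-j}.
\end{equation}
Let $n\to\infty$ and then $j\to\infty$. We obtain $\Lambda_{j_n}(\nu_n)\to\Lambda$ in probability. Proposition~\ref{prop:fine} then gives $L_n/\sqrt n\to2\Lambda$.

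From now on, view $L_n$ and $\Lambda$ as functions of the path. The Erd\H os--Szekeres lemma gives $L_n(B)L_n(-B)\ge n$. Hence $\Lambda(B)\Lambda(-B)\ge1/4$, and $\Lambda>0$ almost surely.

Finally, suppose that $\Lambda\le K$ almost surely for some constant $K$. Cut $[0,1]$ into $2k$ equal pieces. Let $\Lambda^{(r)}$ be the value of $\Lambda$ for the $r$-th piece of $B$, shifted and rescaled to a fractional Brownian motion on $[0,1]$. Let $g$ be a smooth function equal to $r-1$ on the $r$-th piece for each odd $r$.

By Lemma~\ref{lem:shift}, we have $L_n(B+\theta g)/\sqrt n\to2\Lambda(B+\theta g)\le2K$ in probability, for each $\theta$. With probability tending to $1$ as $\theta\to\infty$, the odd pieces of $B+\theta g$ lie one above the other. Their increasing subsequences can then be concatenated. It follows that $\sum_{r\text{ odd}}\Lambda^{(r)}\le K\sqrt{2k}$ almost surely. Taking expectations gives $k\,\E[\Lambda]\le K\sqrt{2k}$, which is false for large $k$.
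\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
We have
\[ \Var S_n=\int_{-\pi}^\pi\frac{\sin^2(n\lambda/2)}{\sin^2(\lambda/2)}\,\varphi(\lambda)\,d\lambda . \]
By dominated convergence, this is asymptotic to a positive constant times $n^{2H}$. Multiplying $S$ by a constant, we may assume $\Var S_n\sim n^{2H}$. The polygonal line through the points $(i/n,n^{-H}S_i)$ then converges in law to $B$ in $C([0,1])$. Indeed, the covariances converge, and tightness follows from Kolmogorov's criterion and Gaussian moments.

The sequence $B(i)-B(i-1)$ has spectral density
\[ \varphi_H(\lambda)=c(1-\cos\lambda)\sum_{k\in\mathbb Z}|\lambda+2\pi k|^{-1-2H}\le C|\lambda|^{1-2H}. \]
So $\varphi-\sigma^2\varphi_H\ge0$ for some $\sigma>0$. Consequently $(n^{-H}S_i)_{i\le n}$ has the law of $(\sigma B(i/n)+f_i)_{i\le n}$, with $f$ random and independent of $B$.

Propositions~\ref{prop:refine} and~\ref{prop:fine}, and hence \eqref{eq:telescope}, apply after conditioning on $f$. The variables $\|x\|$ are tight. By Skorokhod's theorem, \eqref{eq:fixedj} holds in distribution. Letting $n\to\infty$ and then $j\to\infty$ as before proves the theorem.
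\end{proof}

\section{Covering increasing sets through self-similarity}\label{sec:cover}

From now on $H>1/2$. An \emph{increasing set} is a nonempty bounded set $A\subset(0,\infty)$ on which $B$ is nondecreasing. Its \emph{rise} is $\rho(A)=\diam B(A)$. We show that the number of unit intervals that meet $A$ is at most a constant times $\rho(A)$, up to a lower order term. The bound remains true when each interval carries a weight measuring the irregularity of $B$, which we now define.

\subsection{A regularity weight}

Write $\osc(f;I)=\sup_If-\inf_If$. For $\ell>0$, set
\[ V_\ell(t)=1+\sum_{i\ge0}2^{-i(1-H)}\,\frac{\osc(W;[t-2^i\ell,t])}{\sqrt{2^i\ell}} . \]
This variable is $\F_t$-measurable and almost surely finite, and its law does not depend on $\ell$ or $t$. For a function $d$ on $[0,2]$, let
\[ \|d\|_*=\sup_{[0,2]}|d|+\sup_{[1/6,2]}\big(|d'|+|d''|\big). \]

\begin{lemma}\label{lem:weight}
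There is a constant $C_1\ge1$ such that:
\begin{enumerate}
\item[(a)] $\osc(B;[t-\ell,t])\le C_1\ell^HV_\ell(t)$;
\item[(b)] $V_\ell(s)\le C_1V_\ell(t)$ for $t-2\ell\le s\le t$;
\item[(c)] the function $d(x)=\ell^{-H}D_t(\ell x)$ satisfies $\|d\|_*\le C_1V_\ell(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling, take $\ell=1$. Item (b) follows from $[s-2^i,s]\subset[t-2^{i+2},t]$.

For the other items, integration by parts shows that
\[ \kappa\alpha\int_0^\infty\big[(v+x)_+^{\alpha-1}-v^{\alpha-1}\big]\big(W(t-v)-W(t)\big)\,dv \]
equals $B(t+x)-B(t)$ for $x\in[-1,0]$, and equals $D_t(x)$ for $x\in[0,2]$. Since $\alpha>0$, the bracket has bounded $L^1$ norm on $v\in[0,2]$. For $v\ge2$ it is $O(v^{\alpha-2})$. The same two bounds hold for its first two derivatives in $x$ when $x\ge1/6$. The range $2^{i-1}\le v\le2^i$ thus contributes at most $C2^{i(\alpha-1)}\osc(W;[t-2^i,t])$. As $\alpha-1=-(1-H)-1/2$, this gives (a) and (c).
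\end{proof}

\subsection{A union bound over trees}

Fix $n=2^m$. A \emph{block of level $j\ge0$} is an interval $(i2^j,(i+1)2^j]$ with $i\in\{0,1,\dots\}$. For a nonempty set $A\subset(0,n]$, let $\D_j=\D_j(A)$ be the set of blocks of level $j$ that meet $A$. For $j\le m$, put
\[ N_j=|\D_j|,\qquad E_j=N_j+N_{j+1}+\dots+N_m . \]

\begin{lemma}\label{lem:tree}
Let $j\le m$. Let $(\xi_I)$ be real random variables indexed by the blocks of level $j$ in $(0,n]$. Assume that $\E[\exp\sum_{I\in\mathcal S}\xi_I]\le2^{|\mathcal S|}$ for every deterministic family $\mathcal S$. Then, with probability at least $1-e^{-x}$, every nonempty $A\subset(0,n]$ satisfies
\[ \sum_{I\in\D_j(A)}\xi_I\le3E_j(A)+x. \]
\end{lemma}

\begin{proof}
The blocks in $\D_j\cup\dots\cup\D_m$ form a subtree of the binary tree that contains the root and has $E_j$ vertices. There are at most $4^N$ such subtrees with $N$ vertices. Each one violates the inequality with probability at most $2^Ne^{-3N-x}$. Finally, $\sum_{N\ge1}(8/e^3)^N<1$.
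\end{proof}

\subsection{A contracting inequality}

For a block $I=(t-\ell,t]$, write $V_I=V_\ell(t)$.

\begin{proposition}\label{prop:cover}
There are constants $C_0$ and $\gamma<H$ such that the following holds for all $n=2^m$ and $\lambda\ge1$. With probability at least $1-C_0e^{-\lambda}$, every increasing set $A\subset(0,n]$ satisfies
\[ E_0(A)+\sum_{I\in\D_0(A)}V_I^{3/2}\le C_0\big(\rho(A)+\lambda n^\gamma\big). \]
\end{proposition}

\begin{proof}
Put $\tau=(1-H)/4$, and fix $\gamma$ with $\max(1-H,H-\tau)<\gamma<H$. This is possible because $H>1/2$. We always use Lemma~\ref{lem:tree} at level $j$ with $x_j=\lambda(1+|m-j|)$. The exceptional probabilities then add up to at most $Ce^{-\lambda}$, and we work outside the exceptional events.

For an increasing set $A$ of rise $\rho$, define
\[ g_j=\rho\,2^{-jH}+\lambda2^{(m-j)\gamma},\qquad u=1+\max_{0\le j\le m}\frac{N_j}{g_j}. \]
Our aim is to bound $u$ by a constant. We have $g_{j+i}\le2^{-i\gamma}g_j$, and hence
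\begin{equation}\label{eq:Eg}
E_j+x_j\le Cu\,g_j\qquad(0\le j\le m).
\end{equation}

\emph{Step 1: the weights.} We claim that
\begin{equation}\label{eq:Q}
\sum_{I\in\D_j}V_I^{3/2}\le Cu\,g_j\qquad(0\le j\le m).
\end{equation}
For a block $I=(t-\ell,t]$, let $Z_I=\ell^{-1/2}\osc(W;[t-2\ell,t])$. These variables have Gaussian tails. Within one level, those at even positions are independent, and so are those at odd positions. By the Cauchy--Schwarz inequality, Lemma~\ref{lem:tree} applies to $\xi_I=cZ_I^2$. With \eqref{eq:Eg}, it gives
\[ \sum_{I\in\D_j}Z_I^2\le Cu\,g_j\qquad(j\le m). \]
For $j>m$, the family $\D_j$ consists of the single block $I=(0,2^j]$. Outside a further event of probability $Ce^{-\lambda}$, this block satisfies $Z_I^2\le Cx_j$ for all $j>m$.

Let $I^{(i)}$ be the block that contains $I$ and lies $i$ levels higher. Then $V_I\le1+\sum_i2^{-4i\tau}Z_{I^{(i)}}$. Apply Jensen's inequality, followed by $z^{3/2}\le2^{3i\tau}+2^{-i\tau}z^2$. This gives
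\[ V_I^{3/2}\le C+C\sum_{i\ge0}2^{-5i\tau}Z_{I^{(i)}}^2 . \]
A block of level $j+i$ contains at most $\min(2^i,2^{m-j})$ blocks of $\D_j$. Since $1-5\tau=H-\tau<\gamma$, we obtain
\begin{align*}
\sum_{I\in\D_j}V_I^{3/2}
&\le CN_j+Cu\sum_{i\le m-j}2^{i(H-\tau)}g_{j+i}+C\sum_{i>m-j}2^{m-j}2^{-5i\tau}x_{j+i}\\
&\le Cu\,g_j+C\lambda2^{(m-j)(H-\tau)}.
\end{align*}
This proves \eqref{eq:Q}.

\emph{Step 2: returns to the same height.} Let $K=2^k$ with $k\ge1$, to be chosen later. The constants $C$ below do not depend on $k$. Let $j\le m-k$ and $\ell=2^j$. For a block $I$ of level $j+k$, let $t_1<\dots<t_K$ be the left endpoints of its sub-blocks of level $j$. Define
\[ Y_I=\max_{y\in\mathbb R}\#\{i:|B(t_i)-y|\le\ell^H\}\le K. \]
We have
\[ Y_I-1\le\max_i\#\{i'>i:|B(t_{i'})-B(t_i)|\le2\ell^H\}. \]
Lemma~\ref{lem:visits} applies to each of these $K$ counts with $\Theta=CK^{1-H}$. So $\xi_I=(Y_I-1)/\Theta-\log K$ satisfies $\E[e^{\xi_I}\mid\F_{t_1}]\le2$. By successive conditioning, Lemma~\ref{lem:tree} applies, and with \eqref{eq:Eg} it gives
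\begin{equation}\label{eq:Y}
\sum_{I\in\D_{j+k}}Y_I\le CkK^{1-H}u\,g_{j+k}\le CkK^{1-H-\gamma}u\,g_j .
\end{equation}

\emph{Step 3: contraction.} Keep $j\le m-k$, and let $M\ge1$. By \eqref{eq:Q}, at most $CM^{-3/2}ug_j$ blocks of $\D_j$ have weight larger than $M$.

To count the others, fix $I\in\D_{j+k}$ and let $\rho_I=\diam B(A\cap I)$. Since $A$ is increasing, $\sum_I\rho_I\le\rho$. Consider a sub-block of $I$ that belongs to $\D_j$ and has weight at most $M$. By Lemma~\ref{lem:weight}(a), the value of $B$ at its left endpoint lies within $C_1M\ell^H$ of $B(A\cap I)$.

All these values lie in an interval of length $\rho_I+2C_1M\ell^H$. This interval is covered by at most $\rho_I\ell^{-H}+C_1M+1$ intervals of length $2\ell^H$, each containing at most $Y_I$ of the values. So the number of such sub-blocks is at most $K\rho_I\ell^{-H}+(C_1M+1)Y_I$. Summing over $I$ and using \eqref{eq:Y},
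\[ N_j\le Kg_j+C\big(M^{-3/2}+MkK^{1-H-\gamma}\big)\,u\,g_j . \]
As $\gamma>1-H$, we can choose $M$ and then $k$ so that the coefficient of $ug_j$ is at most $1/2$. For $j>m-k$, we have trivially $N_j\le K\le Kg_j$. Thus $u\le1+K+u/2$, that is, $u\le2K+2$.

The proposition follows from \eqref{eq:Eg} and \eqref{eq:Q} with $j=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:content}]
Take $\lambda=m$ in Proposition~\ref{prop:cover}, rescale $(0,2^m]$ to $(0,1]$, and apply the Borel--Cantelli lemma.
\end{proof}

We will use Proposition~\ref{prop:cover} with intervals of an arbitrary integer length $T$. Call $((k-1)T,kT]$ the \emph{$k$-th period}, and put $V_k=V_T(kT)$. Let $\mathcal K(A)$ be the set of $k$ such that the $k$-th period meets $A$. Below, $o(n^H)$ stands for a deterministic quantity. It may depend on all fixed parameters, such as $T$, but not on $A$.

\begin{corollary}\label{cor:average}
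There is a constant $C_2\ge1$, depending only on $H$, with the following property. Fix $T$ and $q\in(0,1)$. For $k\ge2$, let $F_k\in\F_{kT}$ be events with $\P(F_k\mid\F_{(k-2)T})\le q$. With probability tending to $1$ as $n\to\infty$, every increasing set $A\subset(0,n]$ satisfies
\begin{align}
\sum_{k\in\mathcal K(A)}V_k^{3/2}&\le C_2T^{-H}\rho(A)+o(n^H),\label{eq:avV}\\
\#\{k\in\mathcal K(A):k\ge2,\ F_k\text{ holds}\}&\le\frac{C_2T^{-H}\rho(A)}{\log(1/q)}+o(n^H).\label{eq:avF}
\end{align}
\end{corollary}

\begin{proof}
By the joint scaling of $B$ and $W$, we may take $T=1$. Round $n$ up to a power of $2$ and take $\lambda=\log n$. Then \eqref{eq:avV} follows from Proposition~\ref{prop:cover}.

Let $\xi_k=\frac12\log(1/q)\mathbf 1_{F_k}$, with $\xi_1=0$. Then $\E[e^{2\xi_k}\mid\F_{k-2}]\le2$. Separating even and odd indices and using the Cauchy--Schwarz inequality, we see that Lemma~\ref{lem:tree} applies. Together with the bound on $E_0(A)$, it gives \eqref{eq:avF}.
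\end{proof}

\section{Proof of the limit theorem for $H>1/2$ through optimal constants}\label{sec:constant}

In this section we sample $B$ at integer times. Almost surely the sampled values are distinct. For integers $0\le s\le t$, let $L(s,t)$ be the maximal length of an increasing subsequence with indices in $(s,t]$ and values in $(B(s),B(t)]$. We write $o_P(n^H)$ for a variable that tends to $0$ in probability after division by $n^H$.

\begin{definition}
A number $\beta\ge0$ is an \emph{upper constant} if
\[ \max_A\big(|A|-\beta\rho(A)\big)=o_P(n^H), \]
where $A$ ranges over the increasing subsets of $\{1,\dots,n\}$. It is a \emph{lower constant} if
\[ \max_{0\le s\le t\le n}\big(\beta(B(t)-B(s))-L(s,t)\big)=o_P(n^H). \]
\end{definition}

Both sets of constants are closed, because $n^{-H}\osc(B;[0,n])$ is tight. Clearly $0$ is a lower constant, and $C_0$ is an upper constant by Proposition~\ref{prop:cover}. We will show that some positive number is both. The main step is Proposition~\ref{prop:improve}.

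\subsection{The future given a regular past}

For $r\ge0$ and $T>0$, let $X(x)=T^{-H}(B(r+Tx)-B(r))$ for $x\in[0,2]$.

\begin{lemma}\label{lem:compare}
For $M\ge1$ and $p>0$, there are constants $C_M$ and $p'=p'(M,p)>0$, independent of $r$ and $T$, such that the following hold on the event $\{V_T(r)\le M\}$.
\begin{enumerate}
\item[(i)] If an event $E$ depends only on the increments of $X$ on $[1,2]$, then $\P(E\mid\F_r)\le C_M\P(E)^{1/2}$.
\item[(ii)] If $E$ depends only on the increments of $X$ on $[1/3,2/3]$ and $\P(E)\ge p$, then
\[ \P\Big(E,\ \min_{[1/3,2/3]}X>M,\ X(1)>\max_{[0,2/3]}X\ \Big|\ \F_r\Big)\ge p'. \]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:split}, $X=X^\circ+d$, where $X^\circ$ has the law of $B^\circ$ and is independent of $\F_r$, and $d$ is $\F_r$-measurable. By Lemma~\ref{lem:weight}(c), $\|d\|_*\le C_1V_T(r)$. Fix a smooth function $\chi:[0,2]\to[0,1]$ that equals $0$ on $[0,1/6]$ and $1$ on $[1/3,2]$. We identify $E$ with a set of paths.

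(i) For a deterministic function $d_1$, let $\pi(d_1)=\P(X^\circ+d_1\in E)$. Lemma~\ref{lem:shift} with $g=\chi(d-d_1)$ gives
\[ \pi(d)^2\le\pi(d_1)\exp\big(C(\|d\|_*+\|d_1\|_*)^2\big). \]
Choose a constant $M_0$ with $\P(\|d\|_*\le M_0)\ge1/2$. Since $\E[\pi(d)]=\P(E)$, some $d_1$ with $\|d_1\|_*\le M_0$ satisfies $\pi(d_1)\le2\P(E)$. This proves (i).

(ii) Now choose $M_0=M_0(p)$ with $\P(\|d\|_*\le M_0,\ \|X^\circ\|_\infty\le M_0)\ge1-p/2$. There is a deterministic $d_1$ with $\|d_1\|_*\le M_0$ such that the set
\[ E_1=\{\omega:\|\omega\|_\infty\le M_0,\ \omega+d_1\in E\} \]
satisfies $\P(X^\circ\in E_1)\ge p/2$. Fix a smooth nondecreasing function $\psi$ that equals $0$ near $0$, equals $1$ on $[1/3,2/3]$, and equals $2$ on $[1,2]$. Put
\[ M'=2M_0+C_1M,\qquad\Gamma=2M'+M+1,\qquad g=\chi(d_1-d)+\Gamma\psi . \]
Suppose that $X^\circ=\omega+g$ with $\omega\in E_1$. On $[1/3,2/3]$ we have $X=\omega+d_1+\Gamma$, so $E$ holds. Moreover $\|X-\Gamma\psi\|_\infty\le M'$, which implies the two inequalities in (ii). By Lemma~\ref{lem:shift}, the conditional probability that $X^\circ\in E_1+g$ is bounded below in terms of $M$ and $p$ only.
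\end{proof}

\subsection{Periods in which a record is broken}\label{ssec:active}

Fix $T$. Given an integer $s\ge0$, put
\[ B_k^*=\max\{B(i):s\le i\le kT\}\quad(kT\ge s),\qquad\Delta_k=B^*_k-B^*_{k-1}. \]
Consider the periods $k_0<k\le k_1$, where $s\le k_0T\le k_1T\le n$, and let $\rho=B^*_{k_1}-B^*_{k_0}$. All sums and counts below are over these periods. All estimates hold with probability tending to $1$, simultaneously for all $s$, $k_0$ and $k_1$.

Call period $k$ \emph{active} if $\Delta_k>0$. The integer times at which the active periods reach their maxima form an increasing set of rise at most $\rho$. So Corollary~\ref{cor:average} applies to the active periods. By Lemma~\ref{lem:weight}(a), an active period satisfies
\begin{equation}\label{eq:active}
\Delta_k\le C_1T^HV_k,\qquad B^*_{k-1}-B((k-1)T)\le C_1T^HV_k .
\end{equation}

Let $M_1=(2C_1C_2)^2$. By \eqref{eq:avV} and \eqref{eq:active}, the active periods with $V_k>M_1$ contribute at most $\rho/2+o(n^H)$ to $\rho=\sum\Delta_k$. Each remaining active period contributes at most $C_1M_1T^H$. Hence
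\begin{equation}\label{eq:many}
\#\{k\text{ active}:V_k\le M_1\}\ge\frac{\rho}{2C_1M_1T^H}-o(n^H).
\end{equation}
With $T=1$ and $s=0$, this gives $\LIS(B(1),\dots,B(n))\ge c\max_{i\le n}B(i)-o_P(n^H)$. In particular, \emph{$0$ is not an upper constant}.

\subsection{Improving a lower constant}

\begin{proposition}\label{prop:improve}
If $\beta$ is a lower constant but not an upper constant, then $\beta+\beta'$ is a lower constant for some $\beta'>0$.
\end{proposition}

\begin{proof}
Since $\beta$ is not an upper constant, there are $\eps,p>0$ such that, for infinitely many $K$, the following event has probability at least $p$:
\begin{equation}\label{eq:pattern}
\text{some increasing set }A\subset\{1,\dots,K\}\text{ has }|A|\ge\beta\rho(A)+\eps K^H.
\end{equation}
We take $T=3K$ for one such $K$, to be chosen large. We use the notation of Section~\ref{ssec:active}. Set $M=C_1M_1$, let $p'=p'(M,p)$ be given by Lemma~\ref{lem:compare}, and define
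\[ \beta'=\frac{\eps\,3^{-H}p'}{4C_1M_1},\qquad\delta=\frac{\beta'}{\eps+(3+\beta)C_2+\beta C_1}. \]
These numbers do not depend on $K$.

\emph{Step 1: many periods are good.} Let $r=(k-1)T$. Call period $k$ \emph{ready} if
\[ V_T(r)\le M\qquad\text{and}\qquad B^*_{k-1}-B(r)\le MT^H. \]
This is an $\F_r$-measurable condition. By \eqref{eq:active} and Lemma~\ref{lem:weight}(b), every period counted in \eqref{eq:many} is ready.

Call the period \emph{good} if it is ready and the event in Lemma~\ref{lem:compare}(ii) occurs, where $E$ is the event \eqref{eq:pattern} shifted to $\{r+K+1,\dots,r+2K\}$. In a good period, all values in the middle third exceed $B^*_{k-1}$, and the maximum is reached in the last third. In particular, a good period is active.

Given $\F_r$, a ready period is good with probability at least $p'$. Apply Azuma's inequality, with a union bound over $s,k_0,k_1$. It shows that the number $N_{\rm good}$ of good periods is at least $p'$ times the number of ready periods, minus $\sqrt n\log n$. Since $H>1/2$, this error is $o(n^H)$. By \eqref{eq:many},
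\begin{equation}\label{eq:good}
\eps K^HN_{\rm good}\ge2\beta'\rho-o(n^H).
\end{equation}

\emph{Step 2: few periods are defective.} Call period $k$ \emph{defective} if at least one of the following holds:
\begin{itemize}
\item $L(u,v)<\beta(B(v)-B(u))-\delta T^H$ for some integers $(k-1)T\le u\le v\le kT$;
\item $|B(i)-B(i-1)|>\delta T^H$ for some integer $i$ in the period.
\end{itemize}
This event depends only on the increments of $B$ in the period. Since $\beta$ is a lower constant, its probability tends to $0$ as $T\to\infty$.

Let $M_2\ge1$. For $k\ge2$, let $F_k$ be the event that period $k$ is defective and $V_T((k-2)T)\le C_1M_2$. By Lemma~\ref{lem:compare}(i), $\P(F_k\mid\F_{(k-2)T})\le q$, where $q\to0$ as $T\to\infty$ with $M_2$ fixed. By Lemma~\ref{lem:weight}(b), a defective period with $k\ge2$ and $V_k\le M_2$ satisfies $F_k$.

Let $\Sigma$ be the sum of $V_k$ over the periods that are both active and defective. Treat separately those with $V_k>M_2$ and those with $V_k\le M_2$. Corollary~\ref{cor:average} gives
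\[ \Sigma\le\Big(M_2^{-1/2}+\frac{M_2}{\log(1/q)}\Big)C_2T^{-H}\rho+o(n^H). \]
We now choose $M_2$, and then $K$, so large that $\delta T^H\ge1$ and
\begin{equation}\label{eq:defective}
T^H\Sigma\le\delta\rho+o(n^H).
\end{equation}

\emph{Step 3: building a subsequence.} Let $U_k$ be the maximal length of an increasing subsequence with indices in period $k$ and values in $(B^*_{k-1},B^*_k]$. These subsequences can be concatenated.

Consider an active period that is not defective. Let $u$ be its first index with $B(u)>B^*_{k-1}$, and let $v$ be the index of its maximum. Then $B(v)-B(u)\ge\Delta_k-\delta T^H$, so
\[ U_k\ge L(u,v)\ge\beta\Delta_k-(1+\beta)\delta T^H. \]

Suppose that the period is also good. Let $A$ be the set given by \eqref{eq:pattern} in its middle third, with first element $a$ and last element $a'$. Then $u\le a\le a'\le v$, and $\rho(A)=B(a')-B(a)$. Inserting $A$ gives
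\[ U_k\ge L(u,a)+(|A|-1)+L(a',v)\ge\beta\Delta_k+\eps K^H-(3+\beta)\delta T^H. \]

For an active defective period, \eqref{eq:active} gives $U_k\ge0\ge\beta\Delta_k-\beta C_1T^HV_k$. There are at most $\Sigma$ such periods, because $V_k\ge1$.

Let $N_{\rm act}$ be the number of active periods. By \eqref{eq:avV}, we have $T^HN_{\rm act}\le C_2\rho+o(n^H)$. Adding the three bounds above, and using \eqref{eq:good}, \eqref{eq:defective} and the definition of $\delta$, we obtain
\begin{align}
\sum_kU_k&\ge\beta\rho+\eps K^H(N_{\rm good}-\Sigma)-(3+\beta)\delta T^HN_{\rm act}-\beta C_1T^H\Sigma\notag\\
&\ge(\beta+\beta')\rho-o(n^H).\label{eq:gain}
\end{align}

\emph{Step 4: arbitrary endpoints.} Let $O_n$ be the largest oscillation of $B$ on an interval of length $T$ in $[0,n+T]$. By scaling and uniform continuity, $O_n=o_P(n^H)$.

Given $0\le s\le t\le n$, put $k_0=\lceil s/T\rceil$. Let $k_1$ be the largest $k\ge k_0$ such that $kT\le t$ and $B^*_k\le B(t)$. If there is no such $k$, then $B(t)-B(s)\le O_n$.

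Otherwise, $B^*_{k_0}\le B(s)+O_n$, and the maximality of $k_1$ gives $B(t)\le B^*_{k_1}+O_n$. So $\rho\ge B(t)-B(s)-2O_n$. The concatenated subsequence has its indices in $(s,t]$ and its values in $(B(s),B(t)]$. By \eqref{eq:gain}, in both cases,
\[ L(s,t)\ge(\beta+\beta')(B(t)-B(s))-o_P(n^H) \]
uniformly in $s$ and $t$.
\end{proof}

\subsection{Completing the proof for $H>1/2$}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $c_H$ be the smallest upper constant. We have $c_H\le C_0$, and $c_H>0$ by Section~\ref{ssec:active}. Let $\beta$ be the largest lower constant in $[0,c_H]$. If $\beta<c_H$, then $\beta$ is not an upper constant. Any nonnegative number below a lower constant is again a lower constant, so Proposition~\ref{prop:improve} contradicts the maximality of $\beta$. Thus $c_H$ is both an upper and a lower constant.

Let $R_n$ be the maximum of $B(t)-B(s)$ over integers $0\le s\le t\le n$. Every increasing subset of $\{1,\dots,n\}$ has rise at most $R_n$, and $\LIS(B(1),\dots,B(n))\ge L(s,t)$ for all $s\le t\le n$. Hence
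\[ \LIS(B(1),\dots,B(n))=c_HR_n+o_P(n^H). \]
Rescale time by $n$. The largest rise over the grid $\{i/n\}$ converges to $R$ by continuity, so $L_n/n^H\to c_HR$ in probability.

Finally, Proposition~\ref{prop:cover} shows that
\[ n^{-\gamma}\big(\LIS(B(1),\dots,B(n))-C_0R_n\big)_+ \]
has exponential tails, uniformly in $n$. Since $R$ has Gaussian tails, $L_n/n^H$ is bounded in every $L^p$. This gives convergence in $L^p$.
\end{proof}

\end{document}
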